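\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Exact Couplings and the Scaling Limit of\\ Increasing Subsequences of Random Multiset Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a uniformly random word containing each of $1,\ldots,n$ exactly $m$ times. We couple $\pi$ with a word of $mn$ independent uniform letters so that, with probability $1-O(n^{-1/40})$ uniformly in $m$, their longest weakly increasing subsequences have exactly the same length. The same holds for strictly increasing subsequences when $m\le n$, and the equality extends to a large family of subwords simultaneously. We deduce convergence to the directed landscape, and convergence of the subsequence itself to the directed geodesic, for every $m=m(n)$ in the weak case and for $m\le n^{1/100}$ in the strict case. The main tool is a comparison of RSK shapes whose error does not grow with the alphabet.
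\end{abstract}

\section{Introduction}
\subsection{Main Results}

A \textit{multiset permutation} is an element of $\S_{m,n}$, the set of words in which every letter of $[n]=\{1,\ldots,n\}$ occurs exactly $m$ times. We write $L^<(\pi)$ and $L^\le(\pi)$ for the lengths of the longest strictly and weakly increasing subsequences of a word $\pi$. For instance, $\pi=24113243\in\S_{2,4}$ has $L^<(\pi)=3$ and $L^\le(\pi)=4$. We treat both statistics at once, writing $L$ for either and speaking of the \textit{strict case} and the \textit{weak case}. In the strict case we always assume $m\le n$, since for larger $m$ the length is typically $n-o(n)$ \cite{Ger23}.

A random multiset permutation is a word with independent letters conditioned on its letter counts, and this conditioning is very singular. Our first result says that $L$ does not detect it, even in total variation.

\begin{thm}\label{thm:tv}
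Let $\pi\in\S_{m,n}$, $\omega\in[n]^{mn}$ and $\rho\in\S_{1,mn}$ be uniformly random. Then, with absolute implied constants,
\begin{itemize}
\item[\textup{(a)}] $\dtv\big(L(\pi),L(\omega)\big)=O(n^{-1/40})$,
\item[\textup{(b)}] $\dtv\big(L(\pi),L(\rho)\big)=O(m\,n^{-1/40})$.
\end{itemize}
\end{thm}

Clifton, Deb, Huang, Spiro, and Yoo \cite[Question 4.3]{CDHSY} asked about $L^<(\pi)$ for fixed $m$. By (b), in that regime it can be made \textit{equal}, with probability tending to 1, to the corresponding length for an ordinary permutation of size $mn$.

The coupling matches much more than one number. To describe it, we draw words as finite subsets of $[0,1]\times[n]$, call $[0,1]\times\{i\}$ \textit{row $i$}, and recover the word by reading the row numbers from left to right.
\begin{itemize}
\item In the \textit{multiset model}, each row receives $m$ independent uniform points. This gives $\pi$.
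\item In the \textit{word model}, we take $mn$ independent uniform points of $[0,1]\times[n]$. This gives $\omega$.
\item In the \textit{Poisson model}, the rows carry independent Poisson processes of rate $m$.
\end{itemize}
For $x\le x'$ and integers $i\le i'$, the \textit{passage time} $L(x,i;x',i')$ is the value of $L$ on the word formed by the points in $(x,x']\times(i,i']$.

\begin{thm}\label{thm:coupling}
Let $R\subseteq\{0,\ldots,n\}$ have at most $n^{1/20}$ elements. Any two of the three models can be coupled so that the following holds with probability $1-O(n^{-1/40})$, uniformly in $m$ and $R$. For all $i<i'$ in $R$ and all $x\le x'$ in $[0,1]$ with $|x-i/n|,\,|x'-i'/n|\le n^{-1/20}$, the passage time $L(x,i;x',i')$ is the same in both models.
\end{thm}

This lets us identify the scaling limit. Let $\mathcal L$ be the directed landscape of Dauvergne, Ortmann, and Vir\'ag \cite{DOV22}, and let $\Pi:[0,1]\to\mathbb R$ be its almost surely unique geodesic from $(0,0)$ to $(0,1)$. Put $S=\sqrt{mn}$, let $s=S+m$ in the weak case and $s=S$ in the strict case, and set
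\[\sigma=(s^2/S)^{1/3},\qquad \tau=2(s/S^2)^{1/3}.\]
Let $D=(\mathbb R\times(0,1))\cup\{(0,0),(0,1)\}$. For $(x,t),(x',t')\in D$ with $t<t'$, and $n$ large, define
\[\mathcal L_n(x,t;x',t')=\frac{L\big(t+\tau x,\lfloor nt\rfloor;\,t'+\tau x',\lfloor nt'\rfloor\big)-(S+s)(t'-t)-s\tau(x'-x)}{\sigma}.\]

\begin{thm}\label{thm:limit}
Let $n\to\infty$ in the multiset model. In the weak case let $m=m(n)\ge1$ be arbitrary, and in the strict case assume $m\le n^{1/100}$.
\begin{itemize}
\item[\textup{(a)}] The finite-dimensional distributions of $\mathcal L_n$ converge to those of $\mathcal L$.
\item[\textup{(b)}] One can couple $\pi$ with $\Pi$ so that
\[\max_j\left|\frac1\tau\left(\frac{j}{mn}-\frac{\pi_j}{n}\right)-\Pi\left(\frac{\pi_j}{n}\right)\right|\to0\]
in probability, where $j$ ranges over all indices belonging to some longest increasing subsequence of $\pi$.
\end{itemize}
\end{thm}

Behind these results is a fact about the Robinson--Schensted--Knuth (RSK) correspondence. Write $\chi^2(P\|Q)=\int (dP/dQ)^2\,dQ-1$.

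\begin{thm}\label{thm:chi}
Let $m,r\ge1$ be integers and $0<p\le1/400$. Consider a uniformly shuffled word on $[r]$ with independent letter counts. Let $\mathsf B$ be the law of its RSK shape when the counts are $\mathrm{Binomial}(m,p)$, and $\mathsf P$ the law when they are $\mathrm{Poisson}(mp)$. Then
\[p^2/2\le\chi^2(\mathsf B\|\mathsf P)\le10^5p^2.\]
\end{thm}

The point is that $r$ does not appear, whereas the divergence between the vectors of counts is at least $rp^2/2$. To use the theorem, we cover the diagonal by $q$ boxes of width about $1/q$. The passage times across a box depend on the model only through the law of its shape. Each box therefore contributes $O(q^{-2})$ to the divergence, and the total is $O(1/q)$.

\subsection{History and Related Work}

For $m=1$, Baik, Deift, and Johansson \cite{BDJ99} found the limiting law of $L$, and Dauvergne and Vir\'ag \cite{DV21} showed that the subsequence itself converges to the directed geodesic. Words with independent letters were analyzed by Tracy and Widom \cite{TW01} and Johansson \cite{Joh01}, and the weak Poisson model is also covered in \cite{DV21}.

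For multiset permutations, exact descriptions of the law were given by Al-Meanazel and Johnson \cite{AMJ20} and Balogh \cite{Bal23}. The closest work to ours is by Gerin \cite{Ger23}, who answered the question of \cite{CDHSY} by proving
\[\E[L^<(\pi)]=2\sqrt{mn}-m+o(\sqrt{mn}),\qquad \E[L^\le(\pi)]=2\sqrt{mn}+m+o(\sqrt{mn}).\]
He asked for which $m$ the Kardar--Parisi--Zhang scaling exponents persist. Theorem~\ref{thm:coupling} reduces such questions, for all $m$ under consideration, to the Poisson model. Theorem~\ref{thm:limit} then gives the joint space-time limit and the limit of the subsequence.

Several of our ingredients come from elsewhere. Divergences between laws of RSK shapes of words with independent letters were estimated by Childs, Harrow, and Wocjan \cite{CHW07} and by O'Donnell and Wright \cite{OW15}, and the Schur function expansion in Section~\ref{sec:chi} is in the spirit of the latter. That a recording tableau determines all passage times across a box is a form of the RSK isometry used in \cite{DOV22}. The stationary model in Section~\ref{sec:boxes} is Gerin's version of a construction of Cator and Groeneboom \cite{CG05}, and we use it through the usual comparison of boundary conditions, as in \cite{BCS06}. Confining geodesics by curvature follows Johansson \cite{Joh00}.

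\subsection{Preliminaries}

All constants are absolute, and we may assume $n$ is large. An event is \textit{overwhelming} if it fails with probability $O(e^{-cn^{1/18}})$ for some $c>0$. Intersections of polynomially many such events are again overwhelming. We put $\ep=1$ in the weak case and $\ep=-1$ in the strict case, and we set
\[\ell=2S+\ep m,\qquad w=n^{-1/20}.\]

The divergence $\chi^2$ does not increase when a common Markov kernel is applied to both measures, and $1+\chi^2$ is multiplicative over independent coordinates. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\dtv(P,Q)\le\tfrac12\sqrt{\chi^2(P\|Q)},\qquad P(E)^2\le\big(1+\chi^2(P\|Q)\big)\,Q(E).
\end{equation}
If a statistic has laws at total variation distance $\eta$ in two models, then the models can be coupled so that it agrees with probability $1-\eta$.

We use standard facts on RSK and Schur functions $s_\lam$ from \cite{Ful97,Sta99}. We write $f^\lam$ for the number of standard tableaux of shape $\lam$, and $K_{\lam\alpha}$ for the Kostka numbers. The first row of the shape of a word has length $L^\le$, and the number of rows is the length of the longest strictly decreasing subsequence.

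\begin{obs}\label{obs:factor}
The recording tableau of a word determines the shape of each of its factors (blocks of consecutive letters).
\end{obs}
\begin{proof}
After standardizing, we may assume the word is a permutation. Its recording tableau is the insertion tableau of its inverse, and a factor corresponds to restricting the inverse to an interval of values. Such a restriction preserves Knuth equivalence.
\end{proof}

We also need the \textit{planar model}, a Poisson process of intensity $m$ on $[0,1]\times[0,n]$. Its passage times are defined as before, using the second coordinates as letters.

In any of the four models, a \textit{path} from $(x,i)$ to $(x',i')$ is a sequence $x=\gam_i\le\gam_{i+1}\le\cdots\le\gam_{i'}=x'$. Its weight is
\[W(\gam)=\sum_{j=i+1}^{i'}L(\gam_{j-1},j-1;\gam_j,j).\]
The passage time is the largest weight of a path, and the maximizing paths are called \textit{geodesics}. A path lies in the \textit{$v$-tube} if $|\gam_j-j/n|\le v$ for all $j$.

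\begin{obs}\label{obs:lattice}
In the multiset, word, and Poisson models, two paths on the same rows satisfy $W(\gam\vee\gam')+W(\gam\wedge\gam')\ge W(\gam)+W(\gam')$.
\end{obs}
\begin{proof}
In each row, $\gam\vee\gam'$ and $\gam\wedge\gam'$ use the same two intervals as $\gam$ and $\gam'$, unless those intervals are nested. In that case they use two intervals whose union is the larger one and whose intersection is the smaller one. The weight of an interval is its number of points (weak case) or the indicator that it contains a point (strict case), so the total cannot decrease.
\end{proof}

\section{Proof of Theorem~\ref{thm:chi}}\label{sec:chi}

We expand the likelihood ratio of the counts in orthogonal polynomials. We then use an integral over the unitary group to see how much of each degree survives when only the shape is observed.

Put $y=mp$. All partitions in this section have at most $r$ rows. Let $(r)_\lam=\prod_{(i,j)\in\lam}(r+j-i)$, so that $s_\lam(1^r)=f^\lam(r)_\lam/|\lam|!$. For $\alpha\in\mathbb Z_{\ge0}^r$ we use the multi-index notation $|\alpha|$, $\alpha!$, $a^\alpha$.

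\subsection{Projecting onto the Shape}

A uniformly shuffled word with counts $\kappa$ has shape $\lam$ with probability $f^\lam K_{\lam\kappa}\,\kappa!/|\kappa|!$. For independent $\mathrm{Poisson}(y)$ counts this gives
\begin{equation}\label{eq:P}
\mathsf P(\lam)=e^{-ry}\,\frac{y^{|\lam|}f^\lam s_\lam(1^r)}{|\lam|!},\qquad \Pr[\kappa\mid\lam]=\frac{K_{\lam\kappa}}{s_\lam(1^r)}.
\end{equation}
We work in $L^2$ of this joint law of $(\kappa,\lam)$, and let $T$ denote conditional expectation given $\lam$. Let $F(\kappa)$ be the likelihood ratio of the binomial counts with respect to the Poisson counts. Then $TF=\mathsf B/\mathsf P$, so
\[\chi^2(\mathsf B\|\mathsf P)=\|TF\|^2-1.\]

For $a\in\mathbb R^r$ define
\[e_a(\kappa)=\prod_{i=1}^re^{-a_i}(1+a_i/y)^{\kappa_i}=\sum_\alpha a^\alpha\psi_\alpha(\kappa).\]
The $\psi_\alpha$ are products of Charlier polynomials, and the series converges in $L^2$. Since $\langle e_a,e_b\rangle=e^{a\cdot b/y}$, the $\psi_\alpha$ form an orthogonal basis for the functions of $\kappa$, with $\|\psi_\alpha\|^2=1/(\alpha!\,y^{|\alpha|})$.

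\begin{lem}\label{lem:gram}
For all $\alpha,\beta$,
\[\langle T\psi_\alpha,T\psi_\beta\rangle=\sum_\lam\frac{K_{\lam\alpha}K_{\lam\beta}}{y^{|\lam|}(r)_\lam}.\]
In particular, the inner product vanishes unless $|\alpha|=|\beta|$.
\end{lem}
\begin{proof}
For $r\times r$ diagonal matrices $A$ and $B$, the character expansion of Itzykson and Zuber \cite{IZ80} states that
\[H(A,B):=\sum_\lam\frac{s_\lam(A)s_\lam(B)}{(r)_\lam}=\int_{U(r)}e^{\tr(AUBU^*)}\,dU,\]
where $dU$ is the Haar probability measure. Let $A$ and $B$ have diagonals $a$ and $b$. By \eqref{eq:P} we have $Te_a=e^{-\tr A}s_\lam(I+A/y)/s_\lam(1^r)$, and hence
\[\langle Te_a,Te_b\rangle=e^{-ry-\tr A-\tr B}\,H(yI+A,\,I+B/y).\]
Since
\[\tr\big((yI+A)U(I+B/y)U^*\big)=ry+\tr A+\tr B+\tr(AUBU^*)/y,\]
the integral formula gives $\langle Te_a,Te_b\rangle=H(A,B/y)$. Now compare coefficients of $a^\alpha b^\beta$.
\end{proof}

\subsection{Bounding Each Degree}

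Define numbers $M_d$ by
\[e^{-yt}(1+pt)^m=\sum_{d\ge0}M_d\,\frac{t^d}{d!},\]
so that $M_0=1$, $M_1=0$, and $M_2=-yp$. Put $M_\alpha=\prod_iM_{\alpha_i}$. As $\langle F,e_a\rangle=\prod_ie^{-a_i}(1+pa_i/y)^m$, we have
\[F=\sum_{k\ge0}F_k,\qquad F_k=\sum_{|\alpha|=k}M_\alpha\psi_\alpha,\]
with $F_0=1$ and $F_1=0$. By Lemma~\ref{lem:gram},
\begin{equation}\label{eq:degrees}
\chi^2(\mathsf B\|\mathsf P)=\sum_{k\ge2}\|TF_k\|^2,\qquad \|TF_k\|^2=\frac1{y^k}\sum_{|\lam|=k}\frac1{(r)_\lam}\Big(\sum_\alpha M_\alpha K_{\lam\alpha}\Big)^2.
\end{equation}
The term $k=2$ equals $p^2r/(r+1)$, which proves the lower bound in Theorem~\ref{thm:chi}. For comparison, $\|F_2\|^2=rp^2/2$.

\begin{lem}\label{lem:degree}
For every $k\ge2$ we have $\|TF_k\|^2\le(161p)^k$.
\end{lem}
\begin{proof}
For complex $z$ we have $|1+z|^2\le\exp(2\operatorname{Re}z+|z|^2)$, and so $|e^{-yt}(1+pt)^m|\le e^{yp|t|^2/2}$. Cauchy's estimate on the circle $|t|^2=d/(yp)$ gives $|M_d|\le d!\,(eyp/d)^{d/2}$ for $d\ge1$. Using $d!\le d^d$, we obtain
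\begin{equation}\label{eq:M}
M_\alpha^2\le\alpha!\,(eyp)^{|\alpha|}.
\end{equation}
If $k>r$, we only use that $T$ is a contraction:
\[\|TF_k\|^2\le\sum_{|\alpha|=k}\frac{M_\alpha^2}{\alpha!\,y^k}\le\binom{k+r-1}{k}(ep)^k\le(4ep)^k.\]

Now let $k\le r$. A column of $\lam$ of height $h$ contributes at least $r(r-1)\cdots(r-h+1)\ge(r!)^{h/r}\ge(r/e)^h$ to $(r)_\lam$. Thus $(r)_\lam\ge(r/e)^k$. Since $K_{\lam\beta}\le f^\lam$ and $\sum_\lam f^\lam K_{\lam\alpha}=k!/\alpha!$, we also have
\[\sum_\lam K_{\lam\alpha}K_{\lam\beta}\le\min\Big(\frac{k!}{\alpha!},\frac{k!}{\beta!}\Big)\le\frac{k!}{\sqrt{\alpha!\,\beta!}}.\]
Let $Z$ be the number of $\alpha$ with $|\alpha|=k$ and $M_\alpha\ne0$. Expanding the square in \eqref{eq:degrees} and applying \eqref{eq:M} gives
\[\|TF_k\|^2\le\Big(\frac e{ry}\Big)^k\,k!\,(eyp)^k\,Z^2.\]
Because $M_1=0$, each $\alpha$ counted by $Z$ has at most $k/2$ nonzero entries. It is determined by its support and a composition of $k$, so
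\[Z\le2^k\sum_{b\le k/2}\binom rb\le2^k\Big(\frac{2er}k\Big)^{k/2}.\]
With $k!\le k^k$, we conclude that $\|TF_k\|^2\le(8e^3p)^k\le(161p)^k$.
\end{proof}

Summing Lemma~\ref{lem:degree} over $k\ge2$ with $p\le1/400$ completes the proof of Theorem~\ref{thm:chi}.

\section{Proof of Theorems~\ref{thm:tv} and \ref{thm:coupling}}

A \textit{box} is a set $I\times(i,i']$, where $I\subseteq[0,1]$ is an interval and $0\le i<i'\le n$ are integers. Its \textit{width} is $|I|$. Its \textit{profile} is the function $(x,x')\mapsto L(x,i;x',i')$, defined for $x\le x'$ in $I$. We first couple the profiles of narrow boxes, and then show that geodesics stay inside such boxes.

\subsection{Coupling Profiles}

\begin{lem}\label{lem:profiles}
Consider $q$ boxes with pairwise disjoint sets of rows and widths at most $p$.
\begin{itemize}
\item[\textup{(a)}] The joint laws of their profiles in the multiset, word, and Poisson models are within total variation distance $O(p\sqrt q)$ of one another. They are within $O(mp\sqrt q)$ of the joint law in the planar model.
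\item[\textup{(b)}] Suppose $q=1$ and $p\le1/400$. An event determined by the profile that has probability $\eta$ in the Poisson model has probability at most $\sqrt{2\eta}$ in the multiset and word models.
\end{itemize}
\end{lem}
\begin{proof}
The claims in (a) are trivial unless the stated bounds are small, so we may assume $p\le1/400$ and $qp^2\le1$ throughout.

Consider one box with interval $I$ and $r$ rows. In the multiset model its rows contain independent $\mathrm{Binomial}(m,|I|)$ numbers of points, and in the Poisson model independent $\mathrm{Poisson}(m|I|)$ numbers. In both, given these numbers, the word in the box is uniformly shuffled. The horizontal positions of its letters are the order statistics of independent uniform points of $I$, independent of the word. In the strict case, reverse the order of the alphabet, so that passage times become lengths of strictly decreasing subsequences.

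Given the counts and the shape, the recording tableau is uniform among standard tableaux of that shape. By Observation~\ref{obs:factor}, this tableau and the positions determine the profile. Thus the profile is obtained from the shape by the same Markov kernel in both models. Boxes with disjoint rows are independent in both models, so Theorem~\ref{thm:chi} bounds the divergence of the $q$ profiles by $\exp(10^5qp^2)-1$.

For the word model, the union of the boxes occupies a fraction $p'\le p$ of $[0,1]\times[n]$. It contains $\mathrm{Binomial}(mn,p')$ independent uniform points, compared with $\mathrm{Poisson}(mnp')$ in the Poisson model. Theorem~\ref{thm:chi} with $r=1$ bounds the divergence by $10^5p^2$. Now \eqref{eq:cs} gives (b) and the first half of (a).

For the planar model we may also assume $mp\sqrt q\le1/2$. Put $y=m|I|$. The box contains a uniform permutation of $\mathrm{Poisson}(ry)$ size, whose shape has law
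\[\mathsf Q(\lam)=e^{-ry}(ry)^{|\lam|}(f^\lam/|\lam|!)^2.\]
Its profile is obtained from the shape by the same kernel as above. By \eqref{eq:P} and the Cauchy identity,
\[1+\chi^2(\mathsf P\|\mathsf Q)=e^{-ry}\sum_\lam(y/r)^{|\lam|}s_\lam(1^r)^2=e^{-ry}(1-y/r)^{-r^2}\le e^{y^2}.\]
Multiplying over the boxes and using \eqref{eq:cs} finishes the proof.
\end{proof}

\subsection{Estimates for a Single Box}\label{sec:boxes}

Consider the Poisson model in $(0,x]\times(0,r]$, and fix $d\ge0$. Let $A_d$ be a Poisson counting process of rate $(1+d)S+\ep m$. Let $\Xi_d(j)$ be the sum of the first $j$ terms of an i.i.d.\ sequence with mean $S/((1+d)n)$. The terms are geometric on $\{0,1,\ldots\}$ in the weak case and Bernoulli in the strict case. These two processes are independent of each other and of the model. Define
\begin{equation}\label{eq:G}
G_d=\max\Big(\max_{0\le u\le x}\big[A_d(u)+L(u,0;x,r)\big],\ \max_{1\le j\le r}\big[\Xi_d(j)+L(0,j^*;x,r)\big]\Big),
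\end{equation}
where $j^*=j-1$ in the weak case and $j^*=j$ in the strict case. We use the following stationarity property of Hammersley's process with sources and sinks.

\begin{lem}[{\cite[Sections 3.2 and 3.3]{Ger23}}]\label{lem:stationary}
The variable $G_d-\Xi_d(r)$ is Poisson with mean $((1+d)S+\ep m)x$.
\end{lem}

In the boundary case $\ep=-1$, $m=n$, $d=0$, this holds trivially, as $G_d=\Xi_d(r)=r$.

\begin{lem}\label{lem:box}
Fix $d\in[0,1]$ and a box of width $x\le1/400$ with $yn$ rows, and let $X$ be the value of $L$ on this box. In the multiset, word, and Poisson models, the following are overwhelming events.
\begin{itemize}
\item[\textup{(a)}] $X\le\ep mx+S\big((1+d)x+\frac y{1+d}\big)+2n^{-2/9}S$.
\item[\textup{(b)}] $X\ge\ell x-O(n^{-1/9}S)$, provided that $x=y$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:profiles}(b) it suffices to treat the Poisson model. We may take the box to be $(0,x]\times(0,r]$ with $r=yn$. Put $\delta=n^{-1/9}$.

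Consider the processes $A_d$ and $\Xi_d$, the counting process $C$ of row 1, and the variable $G_d-\Xi_d(r)$. Each has total variance $O(S+m)=O(S^2/\sqrt n)$, and the steps of $\Xi_d$ have exponential tails on the scale $1+S/n=O(S/\sqrt n)$. By the maximal form of Bernstein's inequality, it is an overwhelming event that each stays within $\delta^2S$ of its mean at all times. On this event $|G_d-\E G_d|\le2\delta^2S$, where
\[\E G_d=\ep mx+S\Big((1+d)x+\frac y{1+d}\Big).\]
As $X\le G_d$, this proves (a).

For (b), define $G_0,G_\delta,G_{2\delta}$ using the same points in the box, and assume the event above for all three values of $d$. When $x=y$ we have $\E G_d=\ell x+Sxd^2/(1+d)$. Thus $G_\delta\ge\ell x-2\delta^2S$, and any two of $G_0,G_\delta,G_{2\delta}$ differ by at most $8\delta^2S$.

Suppose first that the maximum in \eqref{eq:G} for $G_\delta$ is attained at some $j$. Using the same $j$ for $G_0$ gives
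\[8\delta^2S\ge G_0-G_\delta\ge\Xi_0(j)-\Xi_\delta(j)\ge\frac jn\cdot\frac{\delta S}{1+\delta}-2\delta^2S.\]
Hence $j\le20\delta n$, and $X\ge G_\delta-\Xi_\delta(j)\ge\ell x-O(\delta S)$.

Suppose instead that it is attained at some $u$. Then
\[8\delta^2S\ge G_{2\delta}-G_\delta\ge A_{2\delta}(u)-A_\delta(u)\ge\delta Su-2\delta^2S,\]
so $u\le10\delta$. In the strict case, $X\ge G_\delta-A_\delta(u)$ and $A_\delta(u)=O(\delta S)$. In the weak case we can also use the points of row 1 in $(0,u]$, so $X\ge G_\delta-A_\delta(u)+C(u)$, and
\[A_\delta(u)-C(u)\le(1+\delta)Su+2\delta^2S=O(\delta S).\]
Either way, (b) follows.
\end{proof}

\subsection{Confining Geodesics}

In this subsection we work in the multiset, word, or Poisson model.

\begin{lem}\label{lem:straight}
Fix a box $[a,a+h]\times(b,b+hn]$ with $h\ge1/2$. With overwhelming probability, every geodesic $\gam$ from $(a,b)$ to $(a+h,b+hn)$ satisfies $|\gam_i-a-(i-b)/n|\le3w$ for all $i$.
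\end{lem}
\begin{proof}
To simplify notation, take $a=b=0$. Cover the diagonal of the box by 800 consecutive boxes of nearly equal size to which Lemma~\ref{lem:box}(b) applies. Concatenating their subsequences shows that, with overwhelming probability, every geodesic satisfies
\begin{equation}\label{eq:lower}
W(\gam)\ge\ell h-O(n^{-1/9}S)=\ell h-o(w^2S).
\end{equation}

Let $J=\lceil1/w\rceil$ and $x_j=jh/J$. With overwhelming probability, Lemma~\ref{lem:box}(a) holds for both $d=0$ and $d=w$ in every box whose interval is one of the $(x_{j-1},x_j]$.

Given a geodesic, put $i_0=0$, $i_J=hn$, and $i_j=\min\{i:\gam_i\ge x_j\}$ for $0<j<J$. The points that $\gam$ counts in $(x_{j-1},x_j]$ lie in rows $i_{j-1},\ldots,i_j$. Fix $0<k<J$, and write $x=x_k$ and $y=i_k/n$. We sum the bounds of Lemma~\ref{lem:box}(a), using $d=w$ for $j\le k$ and $d=0$ for $j>k$. Since $J(n^{-1}+2n^{-2/9})=o(w^2)$, this gives
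\[W(\gam)\le\ell h+S\Big(wx-\frac{wy}{1+w}\Big)+o(w^2S)\le\ell h+Sw(x-y+w)+o(w^2S).\]
Exchanging the two values of $d$ gives the same final bound with $y-x$ in place of $x-y$. Comparing with \eqref{eq:lower}, we find that $|x_k-i_k/n|\le2w$ for all $k$.

Finally, for each $i$ there is a $j$ with $x_{j-1}\le\gam_i\le x_j$ and $i_{j-1}\le i\le i_j$. As $x_j-x_{j-1}\le w$, we obtain $|\gam_i-i/n|\le3w$.
\end{proof}

\begin{lem}\label{lem:guards}
With overwhelming probability, the following holds for all $i<i'$ and $x\le x'$ with $|x-i/n|,|x'-i'/n|\le w$: some geodesic from $(x,i)$ to $(x',i')$ lies in the $8w$-tube.
\end{lem}
\begin{proof}
Choose $\Delta\in[4w,5w]$ with $\Delta n$ an integer. Let $\gam^-$ be a geodesic from $(0,\Delta n)$ to $(1-\Delta,n)$, extended by $\gam^-_j=0$ for $j<\Delta n$. Let $\gam^+$ be a geodesic from $(\Delta,0)$ to $(1,n-\Delta n)$, extended by $\gam^+_j=1$ for $j>n-\Delta n$. By Lemma~\ref{lem:straight}, with overwhelming probability both lie in the $8w$-tube, and
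\[\gam^-_j\le\max(0,j/n-w),\qquad\gam^+_j\ge\min(1,j/n+w)\qquad\text{for all }j.\]

Let $\gam$ be a geodesic from $(x,i)$ to $(x',i')$, and restrict $\gam^\pm$ to the indices $i,\ldots,i'$. The path $\gam\wedge\gam^-$ agrees with $\gam^-$ at $i$, at $i'$, and at all $j\le\Delta n$. It can therefore be spliced into the geodesic defining $\gam^-$, so $W(\gam\wedge\gam^-)\le W(\gam^-)$. By Observation~\ref{obs:lattice}, $\gam\vee\gam^-$ is then a geodesic from $(x,i)$ to $(x',i')$. In the same way, so is $(\gam\vee\gam^-)\wedge\gam^+$, and this path lies between $\gam^-$ and $\gam^+$.
\end{proof}

\subsection{Completing the Coupling}\label{sec:complete}

Given $v>0$ and integers $0=r_0<\cdots<r_q=n$ with gaps at most $vn$, consider the boxes
\begin{equation}\label{eq:cover}
\big([r_{j-1}/n-v,\ r_j/n+v]\cap[0,1]\big)\times(r_{j-1},r_j],\qquad1\le j\le q.
\end{equation}
They have disjoint rows and widths at most $3v$. If some geodesic from $(x,r_a)$ to $(x',r_b)$ lies in the $v$-tube, then
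\begin{equation}\label{eq:compose}
L(x,r_a;x',r_b)=\max\sum_{j=a+1}^bL(z_{j-1},r_{j-1};z_j,r_j),
\end{equation}
where the maximum is over $x=z_a\le\cdots\le z_b=x'$ with $|z_j-r_j/n|\le v$. The right side is a function of the profiles of the boxes \eqref{eq:cover}, and it is the same function in every model.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Take $v=8w$, and choose the $r_j$ so that they include $R$ and $q=O(1/w)$. By Lemma~\ref{lem:profiles}(a), the two models can be coupled so that all $q$ profiles agree with probability $1-O(\sqrt w)$. By Lemma~\ref{lem:guards}, with overwhelming probability \eqref{eq:compose} holds in both models for all the endpoints in question. Since $\sqrt w=n^{-1/40}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Part (a) is Theorem~\ref{thm:coupling} with $R=\{0,n\}$, $x=0$, and $x'=1$.

For (b), take $v=8w$ and $q=O(1/w)$ again. Realize $\rho$ by the multiset model with parameters $(1,mn)$, and in that model use the intervals from \eqref{eq:cover} with the rows $(mr_{j-1},mr_j]$. The planar models with parameters $(m,n)$ and $(1,mn)$ differ only by a vertical scaling. Two applications of Lemma~\ref{lem:profiles}(a) therefore show that the profiles for $\pi$ and for $\rho$ have laws within distance $O(m\sqrt w)$. By Lemma~\ref{lem:straight} and \eqref{eq:compose}, with overwhelming probability $L(\pi)$ and $L(\rho)$ are given by the same function of these profiles.
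\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}

By the \textit{reference model} we mean the Poisson model in the weak case and the planar model in the strict case. We define $\mathcal L_n$ in it by the same formula as before. We need the following result of Dauvergne and Vir\'ag, restated in our coordinates. It is \cite[Theorems 1.7 and 1.8]{DV21}, together with the versions in \cite[Section 13]{DV21} that allow the direction $m/n$ to vary.

\begin{thm}[\cite{DV21}]\label{thm:DV}
Let $n\to\infty$ with $m=m(n)\ge1$. In the reference model, the finite-dimensional distributions of $\mathcal L_n$ converge to those of $\mathcal L$. Moreover, fix $(x,t),(x',t')\in D$ with $t<t'$. There is a coupling with $\mathcal L$ in which all geodesics $\gam$ between the corresponding endpoints, rescaled to $i/n\mapsto(\gam_i-i/n)/\tau$, converge uniformly in probability to the geodesic of $\mathcal L$ from $(x,t)$ to $(x',t')$.
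\end{thm}

Under the hypotheses of Theorem~\ref{thm:limit} we have
\begin{equation}\label{eq:tau}
2n^{-1/3}\le\tau\le3n^{-1/6}.
\end{equation}
Let $\mu=1$ in the weak case and $\mu=m\le n^{1/100}$ in the strict case. By Lemma~\ref{lem:profiles}(a), the profiles of the boxes \eqref{eq:cover} can be made to agree in the multiset and reference models with probability $1-O(\mu v\sqrt q)$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}(a)]
Fix finitely many pairs of endpoints. By \eqref{eq:tau}, for large $n$ they lie within $w$ of the diagonal. Take $v=8w$, and choose $O(1/w)$ rows $r_j$ including the rows of these endpoints. The profiles can be made to agree with probability $1-O(\mu\sqrt w)=1-o(1)$.

With probability $1-o(1)$, the identity \eqref{eq:compose} holds for all our pairs in both models. This follows from Lemma~\ref{lem:guards} in the multiset model and from Theorem~\ref{thm:DV} in the reference model. The chosen values of $\mathcal L_n$ are then equal in the two models, and Theorem~\ref{thm:DV} gives the result.
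\end{proof}

For (b) we need rows spaced more finely than $\tau n$. This requires a narrower tube than Lemma~\ref{lem:straight} provides, and we obtain one by applying the coupling repeatedly.

\begin{proof}[Proof of Theorem~\ref{thm:limit}(b)]
All geodesics in this proof run from $(0,0)$ to $(1,n)$. Call a sequence $v=v(n)$ with $\tau\log n\le v\le3w$ \textit{good} if, with probability $1-o(1)$, all geodesics of the multiset model lie in the $v$-tube. By Lemma~\ref{lem:straight}, $3w$ is good. By Theorem~\ref{thm:DV}, with probability $1-o(1)$ all geodesics of the reference model lie in the $(\frac12\tau\log n)$-tube.

Let $v$ be good. Choose $q=O(v^{-3/2})$ rows $r_j$ with gaps at most $v^{3/2}n$, which is possible by \eqref{eq:tau}. The profiles of the boxes \eqref{eq:cover} can be made to agree with probability
\[1-O(\mu v^{1/4})=1-O(n^{1/100-1/80})=1-o(1).\]
Suppose that they agree and that all geodesics of both models lie in the $v$-tube. Then in each model, the restrictions of geodesics to the indices $r_j$ are exactly the maximizers in \eqref{eq:compose}. So for every geodesic $\gam$ of the multiset model there is a geodesic $\gam'$ of the reference model with $\gam_{r_j}=\gam'_{r_j}$ for all $j$. By monotonicity,
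\begin{equation}\label{eq:sandwich}
\gam'_{r_{j-1}}\le\gam_i\le\gam'_{r_j}\qquad\text{for }r_{j-1}\le i\le r_j.
\end{equation}
Hence $\gam$ lies in the $(\frac12\tau\log n+v^{3/2})$-tube, which shows that $\max(\tau\log n,v^{4/3})$ is good. By \eqref{eq:tau}, a bounded number of repetitions shows that $\tau\log n$ is good.

Now use the coupling above with $v=\tau\log n$, so that $v^{3/2}=o(\tau)$, and couple the reference model with $\Pi$ as in Theorem~\ref{thm:DV}. From \eqref{eq:sandwich} and the uniform continuity of $\Pi$, we get
\begin{equation}\label{eq:paths}
\sup_\gam\max_i\left|\frac{\gam_i-i/n}\tau-\Pi(i/n)\right|\to0
\end{equation}
in probability, where the supremum is over the geodesics of the multiset model.

It remains to translate this into a statement about $\pi$. Let $u_j$ be the horizontal position of the point giving the $j$th letter. The $u_j$ are the order statistics of $mn$ independent uniform variables, so $\max_j|u_j-j/(mn)|$ is $O(1/S)$ in probability, which is $o(\tau)$. If $j$ belongs to a longest increasing subsequence and $i=\pi_j$, then $\gam_{i-1}\le u_j\le\gam_i$ for some geodesic $\gam$. Since $1/n=o(\tau)$, the theorem follows from \eqref{eq:paths}.
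\end{proof}

\section{Concluding Remarks}

In the strict case, Theorem~\ref{thm:coupling} holds for all $m\le n$, but we have proved Theorem~\ref{thm:limit} only for $m\le n^{1/100}$. What is missing for larger $m$ is a statement about the Poisson model alone, namely the analogue of Theorem~\ref{thm:DV} for strictly increasing subsequences. That model is a degeneration of the Sepp\"al\"ainen--Johansson model treated in \cite{DV21}, and we have not carried out the degeneration here. We have also made no attempt to optimize the exponents $1/40$ and $1/100$.

Theorem~\ref{thm:tv}(a) does not extend to the entire RSK shape. For $m=1$, the ratio of the probabilities of $\lam$ for $\omega$ and for $\pi$ is $\prod_{(i,j)\in\lam}(1+(j-i)/n)$, which does not concentrate at 1. However, Theorem~\ref{thm:chi} suggests that the two laws stay comparable for every $m$. The case $m=1$ leads us to the following guess, in which $\Phi$ is the standard normal distribution function.

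\begin{conj}
As $n\to\infty$, uniformly in $m$, the total variation distance between the RSK shapes of $\pi$ and $\omega$ tends to $2\Phi(1/\sqrt8)-1\approx0.276$.
\end{conj}

Finally, Lemma~\ref{lem:gram} relies on all letters having the same expected count.

\begin{quest}
For which unequal multiplicities can a random multiset permutation be coupled with a word of independent letters, having the same expected counts, so that the two values of $L$ are equal with probability $1-o(1)$?
\end{quest}

\end{document}
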